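\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}

\begin{document}
\title{Reconstruction Algebras of Type $A$ in Higher Dimensions}
\author{Claude}
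\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Wemyss's reconstruction algebras of type $A$ from surfaces to the quotients $\C^d/G$, where $d$ is arbitrary and $G$ is an abelian group acting through at most two characters. We single out special Cohen--Macaulay modules, give a minimal presentation of their endomorphism ring, and prove that this ring is derived equivalent to the minimal model. The hypothesis is sharp: in every dimension $d\geq 3$ there is a cyclic group acting through three characters for which no set of rank one modules does this.
\end{abstract}
\maketitle

\section{Introduction}

For $G=\frac1r(1,a)\leq GL(2,\C)$ the skew group ring is usually too large to match the minimal resolution of $\C^2/G$. The right algebra is the endomorphism ring of Wunram's special CM modules \cite{Wu}, and the main theorem of Wemyss \cite{W1} presents it by a quiver with relations read off from the continued fraction of $r/a$. This \emph{reconstruction algebra} has global dimension $2$ or $3$ and is derived equivalent to the minimal resolution (see also \cite{Cr,VdB}). Presentations were later found for dihedral groups \cite{W3} and for certain star-shaped dual graphs \cite{IW}, and the quiver is known for every rational surface singularity \cite{W2}. All of this concerns surfaces.

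For an abelian group $G\leq GL(d,\C)$ the role of the minimal resolution passes to a \emph{minimal model}. By this we mean a $\mathbb{Q}$-factorial terminal toric variety $X$, projective and birational over $\C^d/G$, with $K_X$ nef. We write $\cX$ for its associated smooth Deligne--Mumford stack, so $\cX=X$ when $X$ is smooth. Kawamata \cite{Ka} embeds the derived category of $\cX$ in that of the skew group ring, as Ishii and Ueda \cite{IU} do for surfaces. This leaves the question of whether there are special modules and a reconstruction algebra: is $\cX$ derived equivalent to the endomorphism ring of a sum of rank one CM modules, and if so what are the relations?

We answer both parts for all groups acting through at most two characters, in particular for
\[
G=\tfrac1r(1^p,a^q):=\tfrac1r(\underbrace{1,\dots,1}_{p},\underbrace{a,\dots,a}_{q}),\qquad \gcd(r,a)=1,\quad d=p+q.
\]
From $p$, $q$ and the continued fraction we build a quiver with relations $A_G$, which for $p=q=1$ is the algebra of \cite{W1}. We prove that $A_G$
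\begin{itemize}
\item is the endomorphism ring of an explicit sum of rank one CM modules, and its relations are minimal (Theorem~\ref{main}). The same theorem gives a minimal presentation for \emph{every} sum of distinct rank one CM modules.
\item is derived equivalent to the minimal model $\cX$, through a tilting bundle made of line bundles (Theorem~\ref{derived}).
\item has global dimension at most $2d-1$. For $\frac1r(1^p,a^q)$ the value is $d$ if the singularity is canonical and $2d-1$ otherwise (Theorem~\ref{gldim}).
\end{itemize}

One would like the same for all abelian groups, or at least for all isolated cyclic quotient singularities. This is false in every dimension $d\geq3$, already for three characters (Theorem~\ref{three}). An example is $\frac1{27}(1,8,17)$: finite global dimension requires at least $18$ modules, whereas $K_0(\cX)$ has rank at most $17$. We do not know whether reflexive modules of higher rank can always repair this, and we do not treat moduli of representations.

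Several ideas come from earlier work. Our webs adapt the web of paths of \cite{W1}, and we use two results of that paper on surfaces. Counting relations by components of open intervals is familiar from incidence algebras \cite{Ci}. The case $s=t$ of Section~5, a single weighted blow-up, is the standard window argument (compare \cite{BH}, and \cite{KPS} for scalar groups). The formula for global dimension is modelled on \cite{BF}, and the obstruction in Section~7 on Keller's approach to the no loops theorem \cite{Ke}. A different notion of special representation in dimension three, attached to $G$-Hilb, is studied in \cite{ISS}.

Section~2 defines $A_G$ and Section~3 identifies it as an endomorphism ring. Section~4 constructs the minimal model, Section~5 the tilting bundle, and Section~6 computes the global dimension. Section~7 contains the counterexamples. Paths are composed from left to right, and groups are assumed to contain no pseudo-reflections.

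\section{The Reconstruction Algebra}

Fix $p,q\geq1$ and grade $S=\C[x_1,\dots,x_p,y_1,\dots,y_q]$ by $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$. Let $G$ be a subgroup of order $r$ of the corresponding torus $(\C^*)^2$, with character group $\Z^2/L$. For $\frac1r(1^p,a^q)$ the point $z\in\Z^2$ gives the character $z_1+az_2\in\Z/r$. We order $\Z^2$ componentwise, and write $\vee$ and $\wedge$ for the componentwise maximum and minimum.

We recall the usual continued fraction data \cite[\S2.6]{Fu}. The irreducible elements of the semigroup $\{u\in L:u_1\geq0\geq u_2\}$ are
\[
w_k=(i_k,-j_k),\qquad i_0>\dots>i_{n+1}=0,\qquad 0=j_0<\dots<j_{n+1}.
\]
Consecutive ones form a basis of $L$, and $w_{k-1}+w_{k+1}=\alpha_kw_k$ with $\alpha_k\geq2$. For $\frac1r(1^p,a^q)$ we have $r/a=[\alpha_1,\dots,\alpha_n]$, and these are the $i$- and $j$-series of \cite{W1}. In general $L\subseteq i_n\Z\times j_1\Z$, and rescaling the axes turns $L$ into a lattice of that kind, or into $\Z^2$ if $n=0$. Put
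\[
m_k=(\delta_k,\varepsilon_k):=w_k-w_{k+1},\qquad v_k:=\tfrac1r(j_k,i_k)\in N:=L^\vee .
\]
Consecutive $v_k$ form a basis of $N$, and
\[
v_k(w_k)=0,\qquad v_k(m_k)=v_{k+1}(m_k)=1,\qquad m_{k-1}-m_k=(\alpha_k-2)w_k .
\]
Thus $\delta_0\geq\dots\geq\delta_n\geq1$ and $1\leq\varepsilon_0\leq\dots\leq\varepsilon_n$. The numbers $p$ and $q$ enter through
\[
s:=\#\{k:\varepsilon_k<q\},\qquad t:=\#\{k:\delta_k\geq p\},\qquad \lambda:=\min_k v_k(p,q).
\]
Note that $m_k\geq(p,q)$ exactly when $s\leq k<t$.

\begin{lemma}\label{age}
If $s<t$, then $v_k(p,q)\leq1$ for $s\leq k\leq t$. If $v_h(p,q)=\lambda\leq1$, then $s\leq h\leq t$.
\end{lemma}
\begin{proof}
The first claim follows from $(p,q)\leq m_k$ for $s\leq k<t$. For the second, suppose $h>t$. Then $\delta_{h-1}<p$, so $v_h(p,q)\leq v_h(m_{h-1})$ forces $\varepsilon_{h-1}>q$. Hence $r(v_{h-1}-v_h)(p,q)=\delta_{h-1}q-\varepsilon_{h-1}p<0$, contradicting minimality. The case $h<s$ is symmetric.
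\end{proof}

\begin{defin}
A \emph{web} is a non-empty set $P\subseteq\Z^2$ with $P+L=P$. Put
\[
P_0=L+\{(i_k,0):0\leq k\leq n+1\},\qquad \beta=(p-1,q-1),\qquad B=\{b:0\leq b\leq\beta\}.
\]
Choosing $h$ with $v_h(p,q)=\lambda$, the \emph{special web} is
\[
P_G=\begin{cases}P_0+B&\text{if }s<t,\\ L+\{z:0\leq v_h(z)<\lambda\}&\text{if }s\geq t.\end{cases}
\]
\end{defin}
In the second case $P_G=\Z^2$ if $\lambda\geq1$, and $h=s=t$ if $\lambda\leq1$.

Let $P$ be any web, and write $z\lessdot c$ if $c$ covers $z$ in $P$. The covers of $z$ form a finite antichain, which we list from left to right. The first is \emph{vertical} (in the column of $z$), the last is \emph{horizontal} (in its row), and we call the others \emph{diagonal}.

The quiver $Q(P)$ has vertex set $P/L$. For each $L$-orbit of covers $z\lessdot c$ and each monomial $f$ of degree $c-z$, it has an arrow from $z$ to $c$ labelled $f$. A path starting at $z$ runs along a unique chain of covers in $P$ starting at $z$, and its \emph{label} is the product of the labels of its arrows.

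Call a chain $z\lessdot c_1\lessdot\dots\lessdot c_k\lessdot w$ \emph{straight} if the $c_i$ lie in one row or one column and form a connected component of the poset $\{u\in P:z<u<w\}$. This is automatic if $k=1$. The \emph{type} of a path along a straight chain records the $x$-part of the label of its first arrow if the $c_i$ lie in a column, and the $y$-part if they lie in a row. For $k=1$ it records both.

\begin{defin}\label{def}
Let $A(P)$ be the path algebra of $Q(P)$ modulo the following relations, where $z$ runs through representatives of $P/L$.
\begin{itemize}
\item[(W)] Let $c,c'$ be consecutive covers of $z$, let $w$ be minimal in $\{u\in P:u\geq c\vee c'\}$, and let $f$ be a monomial of degree $w-z$. Choose two paths from $z$ with label $f$, one through $c$ and one through $c'$, and equate them.
\item[(E)] Take a straight chain from $z$ to $w$ and a monomial $f$ of degree $w-z$. Among the paths along it with label $f$, choose one of each type, and equate one of these with each of the others.
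\end{itemize}
The \emph{reconstruction algebra} of $G$ is $A_G:=A(P_G)$.
\end{defin}

By Theorem~\ref{main} the choices do not affect the ideal of relations. We now put the definition in closed form when $s<t$. Call a rectangle with horizontal and vertical sides of positive length \emph{empty} if its only points in $L$ are its top left and bottom right corners. These corners differ by some $w_k$ with $1\leq k\leq n$, so $P_0\setminus L$ is the set of top right corners of empty rectangles.

\begin{lemma}\label{join}
Let $u,u'\in P_0$ with $u_1<u'_1$ and $u_2>u'_2$. If the rectangle $H_0$ that they span contains no point of $L$ except possibly $u$ and $u'$, then $u\vee u'\in P_0$.
\end{lemma}
\begin{proof}
Let $H$ be an empty rectangle with top right corner $u$, or $H=\{u\}$ if $u\in L$, and define $H'$ likewise. Let $l$ be the top left corner of $H$ and $l'$ the bottom right corner of $H'$.

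If $u\notin L$, the bottom right corner of $H$ is not in $H_0$, so it is strictly lower than $u'$. Similarly, if $u'\notin L$, the top left corner of $H'$ is strictly left of $u$. As $H$ and $H'$ contain no further points of $L$, the first of these corners is in fact strictly lower than $l'$, and the second is strictly left of $l$. So the rectangle spanned by $l$ and $l'$ lies in $H\cup H_0\cup H'$ and is empty. Its top right corner is $u\vee u'$.
\end{proof}

\begin{prop}\label{shape}
Let $P=P_0+B$.
\begin{enumerate}
\item Modulo $L$, the diagonal covers go from $(i_k,0)+\beta$ to $0$. There is one of degree $\kappa-\beta$ for each
\[
\kappa=\bigl(i_{k-1}-(\tau+1)i_k,\ \tau j_k-j_{k-1}\bigr),\qquad 1\leq k\leq n,\quad 1\leq\tau\leq\alpha_k-2,
\]
that satisfies $\kappa\geq(p,q)$.
\item If $z\notin L+\beta$, then $w=c\vee c'$ in \textup{(W)}. So the relation equates an arrow to $c$ followed by horizontal arrows with an arrow to $c'$ followed by vertical arrows.
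\item The point $z=\beta$ has two covers, and in \textup{(W)} the point $w$ runs through the minimal elements of $\{m\vee(p,q):m\in L,\ m\geq(1,1)\}$.
\item The relations \textup{(E)} have length two, or have the form $x_ifx_{i'}=x_{i'}fx_i$ with $f$ a vertical arrow, or $y_jfy_{j'}=y_{j'}fy_j$ with $f$ a horizontal arrow.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $z\lessdot w$ is diagonal, then none of $z+(1,0)$, $z+(0,1)$, $w-(1,0)$, $w-(0,1)$ lies in $P$. Hence $z=u+\beta$ with $u,w\in P_0$ and $w-u\geq(p,q)$. Given such $u$ and $w$, a block $u'+B$ meets the rectangle $[z,w]$ exactly when $u\leq u'\leq w$. The intersection $[u'\vee z,(u'+\beta)\wedge w]$ lies in $\{z,w\}$ exactly when $u'\in\{u,w\}$. So $z\lessdot w$ in $P$ if and only if $u\lessdot w$ in $P_0$. By \cite[\S3]{W1} the diagonal covers of $P_0$ are the extra arrows of the surface quiver, which go from $(i_k,0)$ to $L$ and have the degrees $\kappa$.

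(2) Let $g=c\vee c'$ and suppose $g\notin P$. Since $c$ and $c'$ are consecutive, $z$ is the only point of $P$ in $[z,g-(1,1)]$. Let $U$ be the set of $u\in P_0$ with $z-\beta\leq u\leq g$ and $u\neq z-\beta$. Call $u\in U$ \emph{left} if $u_1+p\leq g_1$ and \emph{low} if $u_2+q\leq g_2$. Each $u\in U$ is left or low, as $g\notin u+B$. It is not both, since then $u+\beta$ would be a second point of $P$ in $[z,g-(1,1)]$.

The blocks containing $c$ and $c'$ show that both kinds occur. Choose a left $u$ and a low $u'$ spanning the smallest rectangle. A point of $L$ in this rectangle lies in $U$, because $z-\beta\notin L$, so by minimality it is $u$ or $u'$. By Lemma~\ref{join} we get $u\vee u'\in U$. But this point is neither left nor low, a contradiction.

(3) By (1) there are two covers. As $P_0\subseteq i_n\Z\times j_1\Z$ contains $(i_n,0)$ and $(0,j_1)$, their join is $g=(i_n,j_1)\vee(p,q)$. A block $u+B$ has a point above $g$ exactly when $u\geq(1,1)$, and its least such point is $u\vee(p,q)$. Finally, such a $u$ lies above some $m\in L$ with $m\geq(1,1)$, since otherwise an empty rectangle with corner $u$ would contain $0$ as a third point of $L$.

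(4) Suppose a straight chain has $k\geq2$ points $c_i$ in a column, and that more than one type occurs for some label. Then $p\geq2$, and $z$ and $w$ lie strictly on either side of the column. Each $c_i$ has a neighbour $c_i\pm(1,0)$ in $P$, and by straightness this is $z$ or $w$. So $k=2$, $z=c_1-(1,0)$ and $w=c_2+(1,0)$. Rows are symmetric.
\end{proof}

\begin{example}
If $p=q=1$, then $s=0$, $t=n+1$ and $P_G=P_0$, and there are no relations (E). Proposition~\ref{shape} gives $\alpha_k-1$ relations at the $k$th vertex, and one relation at $0$ for each generator of $\C[x,y]^G$ other than $x^r$ and $y^r$. These are the relations of $A_{r,a}$ in \cite{W1}.
\end{example}

\begin{example}\label{ex11}
Let $G=\frac1{11}(1,1,4)$. Here $\frac{11}{4}=[3,4]$, $s=0$ and $t=2$, so the vertices are $\{0,1,4\}+\{0,1\}=\{0,1,2,4,5\}\subset\Z/11$. The covers, indexed by tail and head, have the following degrees.
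\[
\begin{array}{c|c}
c_{01},\ c_{12},\ c_{24},\ c_{45},\ c_{50}&(1,0),\ (1,0),\ (2,0),\ (1,0),\ (6,0)\\
a_{04},\ a_{41},\ a_{15},\ a_{52},\ a_{20}&(0,1),\ (0,2),\ (0,1),\ (0,2),\ (0,5)\\
k_{50},\ k_{20}&(2,1),\ (1,2)
\end{array}
\]
Each stands for one arrow per monomial in $x_1,x_2,y$ of that degree. The relations (E) say that a path of length two along given covers depends only on its label. The relations (W), imposed once for each label, are
\begin{align*}
a_{04}c_{45}&=c_{01}a_{15}, & a_{52}c_{24}&=k_{50}a_{04}, & k_{50}c_{01}c_{12}c_{24}&=c_{50}a_{04},\\
a_{41}c_{12}&=c_{45}a_{52}, & k_{20}c_{01}&=c_{24}a_{41}, & a_{20}c_{01}&=k_{20}a_{04}a_{41},\\
a_{15}k_{50}&=c_{12}k_{20}, & a_{15}a_{52}k_{20}&=c_{12}a_{20}, & a_{15}c_{50}&=c_{12}c_{24}c_{45}k_{50}.
\end{align*}
\end{example}

\section{Special Cohen--Macaulay Modules}

Let $R=S^G$, and let $S_z$ be the span of the monomials with degree in $z+L$. The $S_z$ with $z\in\Z^2/L$ are the rank one CM $R$-modules, and multiplication identifies $\Hom_R(S_z,S_w)$ with $S_{w-z}$.

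\begin{defin}
The module $S_z$ is \emph{special} if $z\in P_G$.
\end{defin}
For $\frac1r(1^p,a^q)$ with $s<t$, the special characters are therefore
\[
i_k+b_1+ab_2\in\Z/r\qquad(0\leq k\leq n,\quad 0\leq b_1<p,\quad 0\leq b_2<q).
\]
For $p=q=1$ this is Wunram's list. The following is our main theorem.

\begin{thm}\label{main}
For every web $P$, sending each arrow to its label gives an isomorphism
\[
A(P)\cong\End_R\Bigl(\bigoplus_{z\in P/L}S_z\Bigr),
\]
and \textup{(W)} and \textup{(E)} form a minimal set of relations. In particular $A_G$ is the endomorphism ring of the sum of the special CM modules.
\end{thm}
\begin{proof}
A monomial of degree $w-z$ factors along any chain of covers from $z$ to $w$, so the map from the path algebra is surjective. Let $K$ be its kernel and $\mathfrak a$ the ideal generated by the arrows. All labels have positive degree, so by the graded Nakayama lemma we must show that the relations form a basis of $K/(\mathfrak aK+K\mathfrak a)$.

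Fix $z<w$ in $P$ and a monomial $f$ of degree $w-z$, and consider only paths from $z$ with label $f$. If $z\lessdot w$ there is a single such path, so assume that $J=\{u\in P:z<u<w\}$ is non-empty. This piece of $K$ is spanned by the differences of paths. The same piece of $\mathfrak aK+K\mathfrak a$ is spanned by the differences of paths sharing their first or their last arrow, and we let $\sim$ be the equivalence relation that these generate. We must show that the relations form a spanning tree on the set of $\sim$-classes.

\emph{Step 1: classes are components.} Let $D$ be the set of monomials $f'\neq1,f$ dividing $f$ with $z+\deg f'\in P$, ordered by divisibility. We say that $f'$ lies over $z+\deg f'\in J$. Our paths are the maximal chains of $D$. Two chains with a common element are equivalent, as one sees by following the first up to that element and the second afterwards. Comparable elements lie on a common chain. So the $\sim$-classes correspond to the connected components of $D$.

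\emph{Step 2: components of $D$.} If $u,u'\in J$ are comparable, each element over $u$ is comparable with some element over $u'$, whose $x$-part and $y$-part can be chosen independently. Hence every component of $D$ maps onto a component $C$ of $J$.

Suppose $C$ does not lie in a column. We claim that two elements over the same point of $C$ with the same $y$-part are connected. Choose $u<u'$ in $C$ with $u_1<u'_1$, and move both elements along a zigzag in $C$ until they lie over $u$, keeping their $y$-parts equal. They are then linked by a sequence of divisors of $f$ in which each step replaces one $x_i$ by another. Two elements related by such a step divide a common element over $u'$, which proves the claim.

If instead $C$ lies in a column, then the $x$-part is constant on each component over $C$. The same two statements hold for rows and $y$-parts. So if $C$ lies in neither a row nor a column, there is one class over $C$. Otherwise $C$ gives a straight chain, and the classes over $C$ are the types. In both cases (E) is a spanning tree on the classes over $C$.

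\emph{Step 3: components of $J$.} The covers of $z$ below any given point are consecutive, and every point of $J$ lies above at least one. So the components of $J$ correspond to runs of consecutive covers below $w$. Two consecutive covers $c,c'\leq w$ lie in different components exactly when they have no common upper bound in $J$, that is, when $w$ is minimal in $P$ above $c\vee c'$. Thus (W) joins each component to the next exactly once, and this completes the spanning tree.
\end{proof}

\section{The Minimal Model}

Let $\be_1,\dots,\be_p,\bff_1,\dots,\bff_q$ be the standard basis of $\R^d$, and identify $(\xi,\eta)\in N_\R$ with $\xi\sum\be_i+\eta\sum\bff_j$. Then $\C^d/G$ is the toric variety of the positive orthant for the lattice $\Z^d+N$. Each lattice point of the orthant is uniquely
\begin{equation}\label{dec}
\textstyle\sum a_i\be_i+\sum b_j\bff_j+v,\qquad a_i,b_j\in\Z_{\geq0},\quad \min a_i=\min b_j=0,\quad 0\leq v\in N .
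\end{equation}
If $\lambda>1$, this shows that $\C^d/G$ is terminal, and we put $\cX=[\C^d/G]$.

Assume $\lambda\leq1$, so $s\leq t$ by Lemma~\ref{age}. Let $\Sigma_{s,t}$ be obtained from the orthant by star subdivisions at $v_s,v_{s+1},\dots,v_t$ in this order. Its toric variety $X$ is $\mathbb Q$-factorial and projective over $\C^d/G$. To describe the cones, put $E=\{\be_i\}$ and $F=\{\bff_j\}$, and form the \emph{string}
\[
F,\ \{v_s\},\ \{v_{s+1}\},\ \dots,\ \{v_t\},\ E,
\]
omitting $F$ if $s=0$ and $E$ if $t=n+1$. The maximal cones are obtained by taking two consecutive members of the string, together with all but one element of each of $E,F$ that is not one of these two. If $p=1$, then $t=n+1$ and $\be_1=v_{n+1}$, and we always regard this ray as $v_{n+1}$. The same convention applies if $q=1$.

\begin{prop}
$X$ is a minimal model of $\C^d/G$. It is smooth if and only if $i_t\leq1$ and $j_s\leq1$.
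\end{prop}
\begin{proof}
Let $\sigma$ be a maximal cone and $\psi$ the linear form equal to $1$ on its generators. It suffices to show that $\psi\geq1$ on all non-zero lattice points of the orthant, with equality inside $\sigma$ only at the generators. The restriction of $\psi$ to $N$ is a point $c\in\R^2$. The value of $\psi$ on an omitted $\be_i$ is $c_1-p+1$, and on an omitted $\bff_j$ it is $c_2-q+1$. By \eqref{dec}, the inequality holds once $c\geq(p,q)$ and $v(c)\geq1$ for all non-zero $v\geq0$ in $N$.

If $\sigma$ comes from $\{v_k\},\{v_{k+1}\}$, then $c=m_k\in L$ has both properties, and $\sigma$ is unimodular by \eqref{dec}.

If $\sigma$ comes from $\{v_t\},E$, then $c_1=p$ and $v_t(c)=1$. So $c=m_t+\tau w_t$ with $\tau=(p-\delta_t)/i_t>0$, and $c_2\geq q$ because $v_t(p,q)\leq1$. If $t\geq1$, then $c$ lies on the segment from $m_t$ to $m_{t-1}$, and if $t=0$, then $c\geq m_0$. Either way $v(c)\geq1$. For $v\in N\cap\sigma$ we have $v(w_t)\geq0$, with equality only for multiples of $v_t$, so $v(c)=1$ forces $v=v_t$. The multiplicity of $\sigma$ is the index of $\Z v_t+\Z(1,0)$ in $N$, which is $i_t$. The other end of the string is symmetric.
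\end{proof}

For example, take $\frac1r(1^p,a^q)$ with $n\geq2$, $\alpha_1>q$ and $\alpha_n>p$. Then $s\leq1$ and $t\geq n$, so $X$ is a resolution with a chain of $n$ exceptional divisors. This applies to Example~\ref{ex11}.

\section{Tilting Bundles}

Until Theorem~\ref{derived} we assume $\lambda\leq1$. Line bundles on $\cX$ correspond to Weil divisor classes on $X$ and have the same cohomology. We specify one by a point $z\in\Z^2$ and numbers $\ell_h\in v_h(z)+\Z$ for $s\leq h\leq t$. Its sections over the torus are spanned by the Laurent monomials $f$ with $\deg f\in z+L$. The orders of $f$ along the divisors of the $\be_i$ and $\bff_j$ are its exponents, and its order along the divisor of $v_h$ is $v_h(\deg f)-\ell_h$.

Let $\cO(b)$ be given by $z=b$ and $\ell_h=v_h(b)$. Thus the $x_i$ are sections of $\cO(1,0)$ and the $y_j$ are sections of $\cO(0,1)$. For $0\leq k\leq n+1$ let $\cL_k$ be given by $z=(i_k,0)$ and
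\[
\ell^k_h=\begin{cases}v_h(i_k,0)&\text{if }h\leq k,\\ v_h(0,j_k)&\text{if }h\geq k.\end{cases}
\]
Let $\cE$ be the direct sum of one line bundle from each isomorphism class among
\[
\cL_k(b)\quad(0\leq k\leq n+1,\ b\in B)\quad\text{if }s<t,\qquad\quad \cO(b)\quad(0\leq v_t(b)<\lambda)\quad\text{if }s=t .
\]
The sum is finite, since $\cO(w_t)\cong\cO$ when $s=t$.

By \cite[Theorem 9.1.3]{CLS}, the group $H^i$ of a line bundle is the direct sum over its monomials $f$ of $\widetilde H^{i-1}(\Delta_f,\C)$. Here $\Delta_f$ is the simplicial complex of those cones along all of whose rays $f$ has a pole. Call $\{v_h\}$ \emph{polar} for $f$ if $f$ has a pole along $v_h$. Call $E$ polar if all $x$-exponents of $f$ are negative, and $F$ polar if all $y$-exponents are.

\begin{lemma}\label{acyclic}
Suppose that the polar members of the string are consecutive, and that there is at least one of them if an omitted $E$ or $F$ is polar. Then $f$ contributes nothing to $H^i$ for $i>0$.
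\end{lemma}
\begin{proof}
We may assume $\Delta_f\neq\emptyset$, and we show that it is contractible. If some but not all $x$-exponents are negative, then $\Delta_f$ is a cone with apex a corresponding $\be_i$, and similarly for $y$.

Otherwise the string has a polar member. For a polar member $M$, let $\Delta_M$ consist of the faces of $\Delta_f$ containing no whole member other than $M$. For consecutive polar members define $\Delta_{MM'}$ similarly. All of these are cones, with apex any vertex in $M$. If there is one polar member, then $\Delta_f=\Delta_M$. If not, $\Delta_f$ is the union of the $\Delta_{MM'}$, and each of these after the first meets the union of the earlier ones in $\Delta_M$.
\end{proof}

\begin{lemma}\label{interval}
Let $\mu\in(i_l-i_k,0)+L$ and put $g(h)=v_h(\mu)-\ell^l_h+\ell^k_h\in\Z$ for $0\leq h\leq n+1$. Then $\{h:g(h)<0\}$ and $\{h:g(h)>0\}$ are intervals. Moreover $g(n+1)$ has the sign of $\mu_1$, and $g(0)$ has the sign of $\mu_2$.
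\end{lemma}
\begin{proof}
For $1\leq h\leq n$, the number $\ell^k_{h-1}+\ell^k_{h+1}-\alpha_h\ell^k_h$ is $-1$ if $h=k$ and $0$ otherwise. So the sum of $g(h-1)+g(h+1)-\alpha_hg(h)$ over any range of $h$ is at least $-1$. Suppose $g(h_0),g(h_1)<0$, where $h_1>h_0+1$ and $g\geq0$ strictly in between. The sum over $h_0<h<h_1$ is then
\[
\textstyle g(h_0)-g(h_0+1)+g(h_1)-g(h_1-1)-\sum(\alpha_h-2)g(h)\leq-2,
\]
a contradiction. The same argument applies to $-g$. The last claim holds because all $\ell^k_0$ and $\ell^k_{n+1}$ vanish.
\end{proof}

\begin{lemma}\label{ext}
$\Ext^i(\cE,\cE)=0$ for $i>0$, and $\End(\cE)\cong A_G$.
\end{lemma}
\begin{proof}
Let $\cN,\cN'$ be summands of $\cE$ and let $f$ be a monomial of $\cN^{-1}\otimes\cN'$. We show that Lemma~\ref{acyclic} applies, and that $f$ is regular if it is a polynomial.

\emph{Case $s<t$.} Write $\cN=\cL_k(b)$ and $\cN'=\cL_l(b')$, and put $\mu=\deg f+b-b'$. The order of $f$ along $v_h$ is $g(h)$. If $E$ is polar, then $\mu_1\leq-p+(p-1)$, so $g(n+1)<0$. Likewise $g(0)<0$ if $F$ is polar. Since $\{g<0\}$ is an interval, Lemma~\ref{acyclic} applies.

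If $f$ is a polynomial, then $\mu\geq-\beta$, so $\mu+m_e\geq(1,1)$ for $s\leq e<t$. Lemma~\ref{interval} for $\mu+m_e$ gives $g(h)+v_h(m_e)>0$ for all $h$. Taking $h=e$ and $h=e+1$ shows that $g(h)\geq0$ for $s\leq h\leq t$.

\emph{Case $s=t$.} Here $\cN^{-1}\otimes\cN'=\cO(b)$ with $|v_t(b)|<\lambda\leq1$. If both $E$ and $F$ are polar, or an omitted one is, then $v_t(\deg f)\leq-\lambda$ and so $\{v_t\}$ is polar. Thus Lemma~\ref{acyclic} applies. If $f$ is a polynomial, its order along $v_t$ is an integer greater than $-1$.

In both cases a monomial with a negative exponent has a pole; for $p=1$ or $q=1$ this is the statement about omitted members just proved. So $\Hom(\cN,\cN')=S_{z'-z}$, where $z,z'$ are the points attached to $\cN,\cN'$. In particular $\cN\cong\cN'$ exactly when $z'-z\in L$. The summands are therefore indexed by $P_G/L$, and Theorem~\ref{main} applies.
\end{proof}

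\begin{lemma}\label{gen}
If $\cF$ is a complex of quasi-coherent sheaves with $\RHom(\cE,\cF)=0$, then $\cF=0$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the thick subcategory generated by $\cE$. The line bundles generate the derived category, since $\cX$ is the quotient of a quasi-affine variety by a diagonalizable group.

\emph{Case $s=t$.} Every line bundle is some $\cO(b)$. The variables on whose degree $v_t$ is positive have no common zero, so their Koszul complex is exact. The values of $v_t$ on its two end terms differ by $\lambda$, and all other terms lie strictly between. Twisting it and inducting upwards and downwards on $v_t(b)$ shows that $\mathcal C$ contains every $\cO(b)$.

\emph{Case $s<t$.} Let $Z_x$ be the locus $x_1=\dots=x_p=0$ in $\cX$, and define $Z_y$ similarly. These are disjoint. We first show that $\mathbf R\Gamma_{Z_x}\cF=0$. If $t=n+1$, then $Z_x$ is empty, so let $t\leq n$.

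For $k\geq t$ we have $\cL_k=\cO(i_k,0)$, and consecutive $i_k$ in this range differ by less than $p$. So $\cO(b)$ is a summand of $\cE$ whenever $0\leq b_1<i_t+p$ and $0\leq b_2<q$. The Koszul complex of the $x_i$ gives
\[
\cO_{Z_x}(b)\in\mathcal C\qquad\text{for }p\leq b_1<p+i_t,\quad 0\leq b_2<q .
\]
The Koszul complex of the $y_j$ is exact on $Z_x$, which removes the condition on $b_2$. Among the divisors of the $v_h$ only that of $v_t$ meets $Z_x$. So near $Z_x$ every line bundle is some $\cO(b)$, and $\cO(w_t)$ is trivial, which removes the condition on $b_1$. Thus $\mathcal C$ contains $\cO_{Z_x}\otimes\cN$ for every line bundle $\cN$. It follows that $\cF$ tensored with the dual Koszul complex of the $x_i$ is zero, and hence $\mathbf R\Gamma_{Z_x}\cF=0$.

The same holds for $Z_y$. So $\cF$ is the derived direct image of its restriction to $U=\cX\setminus(Z_x\cup Z_y)$.

Now $U$ is also open in the smooth toric variety $Y$ with fan $\Sigma_{0,n+1}$, and our formulae define bundles $\cL_k(b)$ on $Y$ that agree with the given ones on $U$. The derived direct image $\cF'$ of $\cF|_U$ on $Y$ therefore has $\RHom_Y(\cL_k(b),\cF')=0$ for all $k$ and all $b\in B$. The $x_i$ and $y_j$ define a morphism $\pi:Y\to\mathbb P^{p-1}\times\mathbb P^{q-1}$, and the $\cO(b)$ with $b\in B$ are the pullbacks of Beilinson's generators \cite{Be}. Hence $\mathbf R\pi_*(\cL_k^{-1}\otimes\cF')=0$ for all $k$.

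Over the chart $x_i,y_j\neq0$, the variety $Y$ is the product of the chart with the minimal resolution of $\operatorname{Spec}\C[x_i,y_j]^G$. There $\cL_k$ is generated by $x_i^{i_k}$ and $y_j^{j_k}$, so it is the pullback of the line bundle of Wunram's $k$th special module. These line bundles generate the derived category of the minimal resolution \cite[\S5]{W1}. So $\cF'=0$, and therefore $\cF=0$.
\end{proof}

\begin{thm}\label{derived}
The algebra $A_G$ has finite global dimension, and there is an equivalence $D^b(\coh\cX)\simeq D^b(\fmod A_G)$ given by a tilting bundle that is a sum of line bundles.
\end{thm}
\begin{proof}
If $\lambda>1$, then $\cX=[\C^d/G]$, and $A_G$ is the skew group ring by Theorem~\ref{main}. Otherwise $\cE$ is a tilting bundle with endomorphism ring $A_G$, by Lemmas~\ref{ext} and~\ref{gen}. So $\RHom(\cE,-)$ identifies the perfect complexes on the two sides. Likewise $\cE^\vee\boxtimes\cE$ is a tilting bundle on the smooth stack $\cX\times\cX$, and it takes the diagonal, which is perfect, to the bimodule $A_G$. Hence $A_G$ has finite global dimension, and on both sides all bounded complexes are perfect.
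\end{proof}

\section{Homological Considerations}

The values $2$ and $3$ found in \cite{W1} are the case $d=2$ of the following.

\begin{thm}\label{gldim}
We always have $\gldim A_G\leq2d-1$. For $G=\frac1r(1^p,a^q)$,
\[
\gldim A_G=\begin{cases}d&\text{if }\lambda\geq1,\text{ that is, if }\C^d/G\text{ is canonical},\\ 2d-1&\text{otherwise.}\end{cases}
\]
\end{thm}
\begin{proof}
The skew group ring has global dimension $d$, so assume $P_G\neq\Z^2$. Let $e$ be the top degree in which $M=\RHom(\cE,\cE\otimes\omega_\cX^{-1})$ has cohomology. A simple module $D$ corresponds to a complex with proper support, so Serre duality gives
\[
\Ext^i(D,A_G)^*\cong\Hom(M,D[d-i]).
\]
This vanishes for $i>d+e$. For $i=d+e$ it is $\Hom(H^eM,D)$, which is non-zero for some $D$. The global dimension is finite and is the largest projective dimension of a simple module \cite{Ra}, so it equals $d+e$. The fibres of $X\to\C^d/G$ have dimension at most $d-1$, whence $e\leq d-1$.

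Now let $G=\frac1r(1^p,a^q)$. If $\lambda\geq1$, then $s<t$ by our assumption, and $v_h(p,q)=1$ for $s\leq h\leq t$. So $(p,q)=m_s\in L$ and $\omega_\cX$ is trivial, giving $e=0$.

Suppose $\lambda=v_h(p,q)<1$. Then $1\leq h\leq n$, since $v_0(p,q)=q$ and $v_{n+1}(p,q)=p$. We claim that some summand $\cN$ of $\cE$ has monomials of a degree $m\geq(2p,2q)$ whose order along $v_h$ is $1$.

If $s<t$, choose $k\in\{h-1,h\}$ with $s\leq k<t$. Then $m_k\geq(p,q)$ and $m_k\neq(p,q)$, so by symmetry we may assume $\delta_k>p$. Take $\cN=\cL_h(\beta)$ and $m=m_k+(0,j_h)+\beta$. If $s=t$, add to $(2p,2q)$ the least non-negative multiple of $(1,0)$ that gives a point $m$ with $v_h(m)\geq1$. Then $v_h(m)<1+\lambda$, and we take $\cN=\cO(m-m_h)$. This proves the claim.

Choose $f$ of degree $m$ divisible by the square of every variable. As a monomial of $\cN^{-1}\otimes\omega_\cX^{-1}$, its inverse has poles along all $d$ edges of the orthant and no pole along $v_h$. The singularity is isolated, so the boundary of the orthant is not subdivided. Thus $\Delta_{f^{-1}}$ contains the boundary sphere and misses an interior point, and so it retracts onto that sphere. Hence $H^{d-1}(\cN^{-1}\otimes\omega_\cX^{-1})\neq0$ and $e=d-1$.
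\end{proof}

\section{Three Characters}

In this section $G$ is a diagonal cyclic group acting freely on $\C^d\setminus\{0\}$, where $d\geq3$. We grade $S=\C[x_1,\dots,x_d]$ by $\Z^d$, and write the character group as $\Z^d/L$. For a non-empty set $I$ of characters put $\Lambda_I=\End_R(\bigoplus_{z\in I}S_z)$.

We use the following result of Keller \cite[2.4]{Ke}. Let $A$ and $A'$ be $\C$-algebras. A complex of $A$-$A'$-bimodules that is perfect over $A'$ induces a map $HC_*(A)\to HC_*(A')$ on cyclic homology. This map is additive on triangles, takes derived tensor products to composites, and agrees with the usual map for a not necessarily unital homomorphism.

\begin{lemma}\label{obstruction}
Suppose $\mu=(2,1,\dots,1)\in L$, and let $\chi$ be the character of $x_1x_2$. If every finitely generated right $\Lambda_I$-module has finite projective dimension, then for each character $z$ the set $I$ contains $z$ or $z+\chi$.
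\end{lemma}
\begin{proof}
Write $\Lambda_I=eAe$, where $A$ is the skew group ring. We first show that the inclusion induces a surjection $HC_*(\Lambda_I)_\mu\to HC_*(A)_\mu$ in degree $\mu$.

By hypothesis $Ae$ is perfect over $\Lambda_I$. The map $Ae\otimes^{\mathbf L}_{\Lambda_I}eA\to A$ is an isomorphism away from the origin, so its cone has finite dimensional cohomology. The cone is therefore built from shifts of bimodules $D'\otimes_\C D$, where $D'$ and $D$ are vertex simples. By the Koszul resolution, the class of $D$ is an integer combination of the classes of the vertex projectives. So these bimodules induce maps with image in the degree $0$ part of $HC_*(A)$. Up to such maps the identity of $HC_*(A)$ factors through the inclusion, which gives the surjection.

Next we compute these groups. Let $P\subseteq\Z^d$ be the preimage of $I$. Consider the simplicial complex with vertex set $P/\Z\mu$ whose simplices are the chains $u^0<\dots<u^k<u^0+\mu$ in $P$. The group $L/\Z\mu$ acts freely on it, and we let $K_I$ be the quotient. The degree $\mu$ part of cyclic homology is computed by Connes' reduced complex relative to the semisimple subalgebra of degree $0$. This is spanned by the cyclic sequences of composable non-constant monomials with product $x^\mu$, so it is the cellular chain complex of $K_I$. Thus $HC_k(\Lambda_I)_\mu=H_k(K_I,\C)$.

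There is a map, linear on simplices, from $K_I$ to the $(d-1)$-torus $T=\R^d/(\R\mu+L)$. The $d$ monomials $x_1,\ x_2,\ x_1x_3,\ x_4,\dots,x_d$ have product $x^\mu$, and their degrees generate $\Z^d$. When all characters are allowed, the simplices given by all orderings of these monomials form the standard triangulation of $\R^d/\R\mu$ by alcoves of type $\widetilde A_{d-1}$. They give a cycle mapping to the fundamental class of $T$. By the surjection above, $H_{d-1}(K_I)\to H_{d-1}(T)$ is non-zero, and so $K_I\to T$ is onto.

Finally, put the origin at a lift of $z$ and use the integral coordinates
\[
\xi=u_1-u_2-u_3,\qquad\eta=u_2-u_3,\qquad\zeta_i=u_i-u_3\quad(i\geq4)
\]
on $\Z^d/\Z\mu$. The degree of $x_1x_2$ is $(\xi,\eta,\zeta)=(0,1,0)$. Two vertices of a simplex differ by the degree of a divisor of $x^\mu$. So their values of $\eta$, and of each $\zeta_i$, differ by at most $1$. If their values of $\eta$ differ, then their values of $\xi$ differ by at most $1$.

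The point $(0,\frac12,0)$ is a convex combination, with positive coefficients, of the vertices of some simplex in $P/\Z\mu$. These vertices must all have $\zeta=0$ and $\eta\in\{0,1\}$, and both values of $\eta$ occur. If none had $\xi=0$, then all values of $\xi$ would have the same sign, which is impossible. So $(0,0,0)$ or $(0,1,0)$ is a vertex.
\end{proof}

\begin{thm}\label{three}
For every $d\geq3$ there is a cyclic group $G\leq GL(d,\C)$, acting through three characters and freely away from the origin, such that $D^b(\fmod\Lambda_I)$ is not equivalent to $D^b(\coh\cX)$ for any $I$ and any minimal model $X$. For $d=3$ one can take $G=\frac1{27}(1,8,17)$.
\end{thm}
\begin{proof}
Fix an odd $g\geq3$ coprime to $d-2$, and let $h$ be a multiple of $g$ coprime to $d-2$. Put $r=gh$ and
\[
G=\tfrac1r(1,h-1,c,\dots,c),\qquad (d-2)c\equiv-1-h\pmod r .
\]
All weights are units modulo $r$, the monomial $x^\mu$ is invariant, and $\chi=h$ has order $g$. Suppose there is an equivalence. We bound the rank $\rho$ of the common Grothendieck group in two ways.

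Since $\cX$ is smooth, any two objects have only finitely many non-zero Ext groups. Applying this with the vertex simples shows that finitely generated $\Lambda_I$-modules have finite projective dimension at the origin. Elsewhere $\Lambda_I$ is locally a matrix ring over a regular ring. So Lemma~\ref{obstruction} applies, and $I$ omits at most $(g-1)/2$ elements from each coset of $\langle\chi\rangle$. The vertex projectives are independent in $K_0(\Lambda_I)$, as one sees by passing to the degree $0$ quotient. Hence
\[
\rho\geq|I|\geq r\Bigl(1-\frac{g-1}{2g}\Bigr).
\]

On the other hand, a generic one-parameter subgroup in the interior of the orthant stratifies $\cX$ by quotients $[\C^k/G_\sigma]$, one for each maximal cone $\sigma$. Here $|G_\sigma|$ is the multiplicity of $\sigma$. By the localization sequence, $\rho\leq\sum|G_\sigma|=r\operatorname{vol}\{\psi<1\}$. In this formula $\psi$ is the piecewise linear function equal to $1$ on the ray generators, and the unit simplex has volume $1$. As $K_X$ is nef and $X$ is terminal, $\{\psi\geq1\}$ is convex and contains every non-zero lattice point of the orthant. So
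\[
\rho\leq r(1-\operatorname{vol}\Pi)
\]
whenever $\Pi$ is the convex hull of some non-zero lattice points of the unit simplex.

For each of $\epsilon=(g\pm1)/2$, choose the largest integer $k\leq(g-1)h/2$ such that $k\equiv\epsilon\pmod g$ and $l=(r-\epsilon h-k)/(d-2)$ is an integer. It lies within $g(d-2)$ of this bound. Multiplying the weights by $k$ shows that
\[
u_\pm=\tfrac1r(k,\ \epsilon h-k,\ l,\dots,l)
\]
are lattice points. Their coordinate sums are $1-k/r$, and for large $h$ they lie in the unit simplex. Let $\Pi$ be the convex hull of $u_+$, $u_-$ and the standard basis $\be_1,\dots,\be_d$.

As $h\to\infty$, the points $u_+$ and $u_-$ tend to distinct limits with the same coordinate sum $1-\frac{g-1}{2g}$. The simplex spanned by the first limit and the $\be_i$ has volume $\frac{g-1}{2g}$, and it does not contain the second limit. So $\operatorname{vol}\Pi>\frac{g-1}{2g}$ for large $h$, and the two bounds on $\rho$ contradict each other.

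For $d=g=3$ and $h=9$ we have $u_+=\frac1{27}(8,10,1)$ and $u_-=\frac1{27}(7,2,11)$. The tetrahedra $\be_1\be_2\be_3u_+$ and $\be_1\be_3u_+u_-$ lie on opposite sides of their common face, and have volumes $\frac8{27}$ and $\frac2{27}$. The bounds read $18\leq\rho\leq17$, which is again a contradiction.
\end{proof}

\end{document}
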